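\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defis}[lem]{Definitions}

\newcommand{\ol}{\overline}

\begin{document}
\title[The extension theorem for $QB$-rings]{A short proof of the extension
theorem for $QB$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ara, Pedersen and
Perera that determines when an extension is a $QB$-ring. It rests on a test
for the quasi-invertibility of a perturbed product of two quasi-invertible
elements, which replaces the reduction to normal form in the original
argument. Their theorem on surjective pullbacks follows quickly.
\end{abstract}

\maketitle

\section*{Introduction}

Ara, Pedersen and Perera introduced $QB$-rings in \cite{qb} as an infinite
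counterpart of the rings with stable rank one, taking as their model the
extremally rich $C^*$-algebras of Brown and Pedersen (\cite{bp}). A unital
ring $R$ belongs to this class if every relation $Ra+Rb=R$ yields a
quasi-invertible element of the form $a+yb$. Here an element is
quasi-invertible if it is left invertible modulo one ideal and right
invertible modulo another, and the two ideals annihilate each other.

An extension of $QB$-rings need not be a $QB$-ring. The main result of
\cite{ext}, Theorem 1.6 there, says exactly what else is required:
quasi-invertible elements must lift, and certain skew corners inside the
ideal must have a $QB$-property of their own. This is an algebraic version of
\cite[Theorem 6.1]{bp}. The proof in \cite{ext} passes to a corner ring,
brings an element to a normal form with three auxiliary invertible elements,
and treats the normal form with a fourth one and an explicit quasi-inverse
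(\cite[Lemmas 1.2, 1.4 and 1.5]{ext}). It also depends on the earlier
extension theorem \cite[Theorem 7.2]{qb} and on other results from that
paper. Pedersen and Perera use the same computations for inverse limits in
\cite[\S 3]{inv}, where they comment on the intricacy of the resulting
argument. We know of no other proof.

In this note we prove both implications of the theorem directly from the
definitions (Theorem \ref{main}). The new ingredient is Lemma \ref{product}.
Suppose that $u$ and $w$ are quasi-invertible, and that $a$ differs from $uw$
by a term with values in the cokernel of $u$. In the language of linear maps,
there are then natural maps
\[
\ker u\longrightarrow\operatorname{coker}w\qquad\text{and}\qquad
\ker w\longrightarrow\operatorname{coker}u\,.
\]
The first is the connecting map in the kernel--cokernel sequence of $uw$, and
the second is induced by $a$. The lemma says that $a$ is quasi-invertible if
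these two maps are. To prove it we only have to see that one left ideal and
one right ideal contain $1$. Since $w$ need not lie in a corner ring, and $a$
need not be in normal form, we have no use for auxiliary invertible elements
or for the closure operation of \cite{qb}. One application of the
$QB$-property of the ideal produces $w$, and one application of the corner
condition takes care of each map (Proposition \ref{perturb}).

The plan of using the ideal once and the corners twice comes from \cite{ext},
and the closest precedent for Lemma \ref{product} is \cite[Lemma 1.4(i)]{ext}.
The facts that make up the forward implication are due to the authors of
\cite{qb}. We include short proofs of them, so that all citations below serve
only as attributions. In the last section we deduce the pullback theorem of
\cite{ext} (Theorem \ref{pullback}).

\section{Extensions}

\begin{defis}
Throughout, $R$ is a unital ring and $RxR$ denotes the ideal generated by $x$.
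We write $x\perp y$, and call $x$ and $y$ \emph{centrally orthogonal}, if
$xRy=yRx=0$. For ideals, $J\perp K$ means that $JK=KJ=0$.

Given idempotents $p$ and $q$, an element $s$ of the skew corner $pRq$ is
\emph{quasi-invertible} in $pRq$ if
\[
(p-st)\perp(q-ts)
\]
for some $t$ in $qRp$. If moreover $sts=s$ and $tst=t$, then $t$ is a
\emph{quasi-inverse} for $s$. The set of quasi-invertible elements is denoted
by $(pRq)_q^{-1}$, or by $R_q^{-1}$ when $p=q=1$. Unlike \cite{ext}, we allow
$pRq=0$, in which case $0$ is quasi-invertible exactly when $p\perp q$.
\end{defis}

We shall test for quasi-invertibility by the following criterion, which for
$p=q=1$ is in \cite[2.1]{qb}.

\begin{lem}\label{test}
An element $s$ of $pRq$ is quasi-invertible in $pRq$ if and only if there are
ideals $J\perp K$ of $R$ such that
\[
q\in Rs+J\qquad\text{and}\qquad p\in sR+K\,.
\]
In that case $s$ has a quasi-inverse, and we may take $J\subset RqR$ and
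$K\subset RpR$.
\end{lem}

\begin{proof}
If $(p-st)\perp(q-ts)$, let $J$ and $K$ be generated by $q-ts$ and $p-st$.
Conversely, suppose that $q-xs\in J$ and $p-sy\in K$. We may replace $x$ and
$y$ by $qxp$ and $qyp$. Then $t=x+y-ysx$ satisfies
\[
q-ts=(q-ys)(q-xs)\in J\,,\qquad p-st=(p-sy)(p-sx)\in K\,,
\]
and $s-sts=(p-sy)s(q-xs)\in KJ=0$. Hence $tst$ is a quasi-inverse for $s$.
\end{proof}

\begin{defis}
The ring $R$ is a \emph{$QB$-ring} if $Ra+Rb=R$ implies that
$a+yb\in R_q^{-1}$ for some $y$ in $R$. An ideal $I$ of $R$ is a
\emph{$QB$-ideal} if, whenever $xa+b=1$ with $x$, $a$ in $1+I$ and $b$ in $I$,
we have $a+yb\in R_q^{-1}$ for some $y$ in $I$. (This is the definition in
\cite{ext}, with $1-x$ and $1-a$ renamed.)

A non-zero skew corner $pRq$ is a \emph{$QB$-corner} if the following hold for
all $s$ in $pRq$ and $x$ in $qRp$:
\begin{itemize}
\item[(L)] if $xs+b=q$, then $s+yb\in(pRq)_q^{-1}$ for some $y$ in $pRq$\,;
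\item[(R)] if $sx+b=p$, then $s+by\in(pRq)_q^{-1}$ for some $y$ in $pRq$\,.
\end{itemize}
When $pRq=0$, each condition just says that $p\perp q$. Therefore
\begin{equation}\label{alt}
p\perp q\text{ or $pRq$ is a $QB$-corner}\iff
pRq\text{ satisfies (L) and (R)}\,.
\tag{$\dagger$}
\end{equation}
We shall also apply (L) to equations $xs+bq=q$ in which $x$ and $b$ are
arbitrary elements of $R$. After left multiplication by $q$, it gives
$s+ybq\in(pRq)_q^{-1}$ for some $y$ in $pRq$.

The \emph{defect idempotents} of $R$ are the elements $1-uv$, where
$u\in R_q^{-1}$ and $v$ is a quasi-inverse for $u$. Since $u$ is then a
quasi-inverse for $v$, they include the elements $1-vu$.
\end{defis}

In the rest of this section, when $u$ and $w$ are elements of $R_q^{-1}$ with
quasi-inverses $v$ and $w'$, we put
\[
p=1-uv\,,\qquad q=1-vu\,,\qquad e=1-ww'\,,\qquad f=1-w'w\,,
\]
and we freely use the relations
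\begin{equation}\label{rel}
\begin{aligned}
&pu=uq=vp=qv=0\,,&\qquad&p\perp q\,,\\
&ew=wf=w'e=fw'=0\,,&\qquad&e\perp f\,.
\end{aligned}
\tag{$*$}
\end{equation}
The next lemma is a form of \cite[Theorem 2.3]{qb}; compare also
\cite[Proposition 2.2]{ext}.

\begin{lem}\label{change}
Let $u$ be an element of $R_q^{-1}$ with quasi-inverse $v$.
\begin{itemize}
\item[(i)] For every $z$ in $R$, both $v+zp$ and $v+qz$ are quasi-inverses
for $u$.
\item[(ii)] If $uxu\equiv u$ modulo an ideal $I$, there is an element $x'$ in
$x+I$ such that $(1-ux')\perp(1-x'u)$. In particular, $x'\in R_q^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
(i). For $\tilde v=v+zp$ we have $\tilde vu=vu$ and $1-u\tilde v=(1-uz)p$.
Thus $(1-u\tilde v)\perp(1-\tilde vu)$ and $u\tilde vu=u$. Also
$\tilde vu\tilde v=(1-q)\tilde v=\tilde v$, because $qv=0$ and $qRp=0$. The
other case is symmetric.

(ii). Take $x'=x+v(u-uxu)v$. Then $1-ux'=(1-ux)p$ and $1-x'u=q(1-xu)$.
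\end{proof}

We come now to the test described in the introduction.

\begin{lem}\label{product}
Let $u$ and $w$ be elements of $R_q^{-1}$, and suppose that $(1-p)a=uw$. If
$eq\in(eRq)_q^{-1}$ and $paf\in(pRf)_q^{-1}$, then $a\in R_q^{-1}$.
\end{lem}

\begin{proof}
Lemma \ref{test} gives ideals $J_1\perp K_1$ for $eq$, contained in $RqR$ and
$ReR$ respectively, and ideals $J_2\perp K_2$ for $paf$, contained in $RfR$
and $RpR$. By \eqref{rel} we also have $J_1\perp K_2$ and $J_2\perp K_1$.
Hence $J=J_1+J_2$ and $K=K_1+K_2$ satisfy $J\perp K$, and
\begin{align*}
q&\in R(eq)+J\,,& f&\in R(paf)+J\,,\\
e&\in(eq)R+K\,,& p&\in(paf)R+K\,.
\end{align*}

The left ideal $Ra+J$ contains $uw$. So it contains $eqw=-ev(uw)$, hence $qw$,
hence $w=qw+v(uw)$. It then contains $paf=pa-paw'w$, hence $f$, and finally
$f+w'w=1$.

The right ideal $aR+K$ contains $af=paf$, hence $p$, hence $uw=a-pa$. So it
contains $ueq=-(uw)w'q$, hence $ue$, hence $u=ue+(uw)w'$, and finally
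$p+uv=1$.

Thus $a\in R_q^{-1}$ by Lemma \ref{test}.
\end{proof}

The following proposition takes the place of \cite[Lemma 1.5]{ext}. Its first
step uses the device of \cite[Lemma 4.6]{qb}, and mirrors the computation made
for an invertible $w$ in \cite[Proposition 3.1]{inv}. For a $QB$-ring $R$, the
fact that $y$ can be found in $I$ is also in \cite[\S 3]{inv}.

\begin{prop}\label{perturb}
Let $I$ be a $QB$-ideal of $R$. Assume that {\rm (L)} holds in every skew
corner determined by two defect idempotents of which at least one lies in $I$.
If $a\in R_q^{-1}+I$ and $Ra+Rb=R$, then $a+yb\in R_q^{-1}$ for some $y$
in $I$.
\end{prop}

\begin{proof}
We may replace $a$ by any element of $a+Ib$, and we do so three times in order
to meet the three hypotheses of Lemma \ref{product}. At the start of each step
we write $xa+l=1$, with $x$ in $R$ and $l$ in $Rb$, for the current $a$.

\smallskip
\emph{Step 1: we arrange that $(1-p)a=uw$, with $w$ in $R_q^{-1}\cap(1+I)$.}
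Choose $u$ in $R_q^{-1}\cap(a+I)$, with quasi-inverse $v$, and put $c=q+va$.
Then $r=1-c\in I$ and $a=uc+pa$, so that
\[
1=c+r(xa+l)=(1+rxu)c+r(xpa+l)\,.
\]
As $I$ is a $QB$-ideal, there is $y$ in $I$ such that
\[
w=c+yr(xpa+l)=q+(v+yrxp)a+yrl
\]
belongs to $R_q^{-1}$, and clearly $w\in1+I$. By Lemma \ref{change}(i),
$\tilde v=v+yrxp$ is a quasi-inverse for $u$, and we have
$u\tilde v(a+uyrl)=uw$. Replace $v$ by $\tilde v$ and $a$ by $a+uyrl$, and
redefine $p$ accordingly. Choose a quasi-inverse $w'$ for $w$. Note that
$e=e(1-w)$ and $f=(1-w)f$ lie in $I$.

\smallskip
\emph{Step 2: we arrange also that $eq\in(eRq)_q^{-1}$.}
Since $pRq=0$, we have $aw'q=uww'q=-ueq$. Consequently
\[
q=eq+w(xa+l)w'q=(1-wxu)eq+wlw'q\,.
\]
By (L) there is $y$ in $eRq$ such that $eq+ywlw'q\in(eRq)_q^{-1}$. Put
$m=ywl$, so that $m=em\in Ib$. Replace $w$ by $w-m$ and $a$ by $a-um$. This
preserves the equation $(1-p)a=uw$. By Lemma \ref{change}(i), applied to $w'$,
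the elements $w-m$ and $w'$ are quasi-inverses for each other. The idempotent
$f$ is unchanged, while $e$ becomes $\tilde e=e+mw'$, and $\tilde eq$ is the
element of $(eRq)_q^{-1}$ just found. Since $\tilde e\in eR$, Lemma \ref{test}
shows that $\tilde eq\in(\tilde eRq)_q^{-1}$.

\smallskip
\emph{Step 3: we arrange also that $paf\in(pRf)_q^{-1}$.}
Since $af=paf$, we have $f=x(paf)+lf$. By (L) there is $y$ in
$pRf\subset I$ such that
\[
p(a+yl)f=paf+ylf\in(pRf)_q^{-1}\,.
\]
Replace $a$ by $a+yl$. This does not alter $(1-p)a$, so Lemma \ref{product}
now applies.
\end{proof}

For the other implication we need \cite[Theorem 3.6 and Lemma 6.1]{qb}. The
passage from $\lambda$ to $\rho$ below is the one in Khurana and Lam's ternary
version of Jacobson's lemma (\cite[Lemma 3.2]{kl}).

\begin{lem}\label{corners}
Let $R$ be a $QB$-ring.
\begin{itemize}
\item[(i)] The opposite ring of $R$ is a $QB$-ring.
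\item[(ii)] Every skew corner determined by two defect idempotents satisfies
{\rm (L)} and {\rm (R)}.
\end{itemize}
\end{lem}

\begin{proof}
(i). Suppose that $1-ax\in bR$. Choose $y$ such that $\lambda=a+y(1-xa)$ is
quasi-invertible, and put $\rho=a+(1-ax)y\in a+bR$. Then
\begin{align*}
1&=x\rho+(1-xa)(1-xy)\,,& \lambda(1-xy)&=(1-yx)\rho\,,\\
1&=\rho x+(1-ax)(1-yx)\,,& (1-ax)\lambda&=\rho(1-xa)\,.
\end{align*}
By the first line, if $\lambda$ is left invertible modulo an ideal then so is
$\rho$. The second line gives the same for right invertibility. Hence
$\rho\in R_q^{-1}$ by Lemma \ref{test}.

(ii). A ring and its opposite have the same defect idempotents, so by (i) it
is enough to prove (L). Write the two idempotents as $p=1-uv$ and $f=1-w'w$,
and let $xs+b=f$, with $s$ in $pRf$ and $x$ in $fRp$. Then $b\in fRf$, and
\eqref{rel} gives
\[
(w'v+x)(uw+s)+(b+w'qw)=1\,.
\]
Hence $c=uw+s+y(b+w'qw)\in R_q^{-1}$ for some $y$ in $R$. We claim that
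$t=s+(pyf)b$ is quasi-invertible in $pRf$.

Put $z=vyb$. Then $qz=0$, and $ww'z=z$ because $eRf=0$. As $sw'=bw'=0$, it
follows that $cw'z=uz=(1-p)yb$. Since also $cf=s+yb$, we obtain
\[
c(f-w'z)=t=pc\,.
\]
Choose ideals $J\perp K$ with $1\in Rc+J$ and $1\in cR+K$. Then
$f-w'z\in Rt+J$, whence $f=f(f-w'z)\in Rt+J$, and also $p\in tR+K$. The claim
follows from Lemma \ref{test}.
\end{proof}

We can now assemble the proof of \cite[Theorem 1.6]{ext}.

\begin{theor}[Ara, Pedersen and Perera]\label{main}
Let $I$ be an ideal of a unital ring $R$. For $R$ to be a $QB$-ring it is
necessary and sufficient that:
\begin{itemize}
\item[(i)] $R/I$ is a $QB$-ring\,;
\item[(ii)] $(R/I)_q^{-1}=(R_q^{-1}+I)/I$\,;
\item[(iii)] $I$ is a $QB$-ideal, and any two defect idempotents $p$ and $q$,
at least one of which lies in $I$, are centrally orthogonal or determine a
$QB$-corner $pRq$.
\end{itemize}
\end{theor}

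\begin{proof}
Assume (i)--(iii), and let $Ra+Rb=R$. By (i) and (ii) there is $z$ in $R$ with
$a+zb\in R_q^{-1}+I$. By (iii) and \eqref{alt}, Proposition \ref{perturb}
applies to $a+zb$ and $b$, and gives $a+(z+y)b\in R_q^{-1}$ for some $y$.

Conversely, let $R$ be a $QB$-ring. The quotient map $a\mapsto\ol a$ clearly
carries $R_q^{-1}$ into $(R/I)_q^{-1}$.

(i). Suppose that $\ol x\,\ol a+\ol z\,\ol b=1$. Choose $y$ such that
$a+y(1-xa)\in R_q^{-1}$. The image of this element is $\ol a+\ol{yz}\,\ol b$.

(ii). As in \cite[Proposition 7.1]{qb}, we begin by lifting a quasi-inverse.
Let $\ol a$ be quasi-invertible with quasi-inverse $\ol x$, and choose $y$ such
that $u=x+y(1-ax)\in R_q^{-1}$. By Lemma \ref{change}(i), $\ol u$ is a
quasi-inverse for $\ol a$, so $uau\equiv u$ modulo $I$. By Lemma
\ref{change}(ii), the coset $a+I$ meets $R_q^{-1}$.

(iii). If $xa+b=1$ with $b$ in $I$, then $(1+b)xa+b^2=1$. Hence
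$a+(yb)b\in R_q^{-1}$ for some $y$, and $yb\in I$. So $I$ is a $QB$-ideal. The
assertion about corners follows from Lemma \ref{corners}(ii) and \eqref{alt}.
\end{proof}

\section{Pullbacks}

\begin{defis}
Let $S$ be a unital subring of $T$. Following \cite{ext}, we call $S$
\emph{primely embedded} in $T$ if idempotents that are centrally orthogonal in
$S$ remain so in $T$, and \emph{quasi-primely embedded} if
$S_q^{-1}\subset T_q^{-1}$. The first condition implies the second, as one
sees by applying it to defect idempotents.
\end{defis}

Because the element $y$ in Proposition \ref{perturb} lies in the ideal, we can
prove \cite[Theorem 2.3]{ext} one coordinate at a time, without examining the
corners of the pullback.

\begin{theor}[Ara, Pedersen and Perera]\label{pullback}
Let $\alpha\colon A\to C$ and $\beta\colon B\to C$ be unital ring morphisms,
with $\alpha$ surjective, and put
\[
R=\{(a_1,a_2)\in A\oplus B\mid\alpha(a_1)=\beta(a_2)\}\,.
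\]
Assume that $A$ and $B$ are $QB$-rings and that $\beta(B)$ is (quasi-) primely
embedded in $C$. Then $R$ is a $QB$-ring, and its image $D$ in $A$ is (quasi-)
primely embedded.
\end{theor}

\begin{proof}
Put $I=\ker\alpha$, and let $a=(a_1,a_2)$ and $b=(b_1,b_2)$ satisfy $Ra+Rb=R$.
Since $R$ maps onto $B$, we may add a left multiple of $b$ to $a$ and assume
that $a_2\in B_q^{-1}$. Then $\alpha(a_1)=\beta(a_2)\in C_q^{-1}$. By Theorem
\ref{main} and Proposition \ref{perturb}, applied to $A$, there is $y$ in $I$
with $a_1+yb_1\in A_q^{-1}$. As $(y,0)\in R$, we may assume that
$a_1\in A_q^{-1}$ as well.

Let $v_2$ be a quasi-inverse for $a_2$, and choose $x$ in $A$ with
$\alpha(x)=\beta(v_2)$. Then $a_1xa_1\equiv a_1$ modulo $I$, so Lemma
\ref{change}(ii) gives $v_1$ in $x+I$ with $(1-a_1v_1)\perp(1-v_1a_1)$. Now
$v=(v_1,v_2)\in R$ and $(1-av)\perp(1-va)$. Thus $R$ is a $QB$-ring.

For the last assertion, note that $I\subset D$ and $\alpha(D)=\beta(B)$. Let
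$p$ and $q$ be idempotents that are centrally orthogonal in $D$. If
$\alpha(p)\perp\alpha(q)$ in $C$, then $pAq\subset pIq=0$, and likewise
$qAp=0$. In the prime case this applies to every such pair. In the quasi-prime
case it applies to the defect idempotents of any $u$ in $D_q^{-1}$, by Lemma
\ref{change}(ii) for $\alpha(u)\in C_q^{-1}$ and the zero ideal of $C$. Hence
$u\in A_q^{-1}$.
\end{proof}

\end{document}
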